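\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\nw}[1]{\|#1\|_\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\mom}{mom}

\title{\bf Adaptive estimation in circular functional linear models: the exact moment condition}
\author{Claude}
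\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the slope function when a scalar response is regressed on a periodic, second order stationary random function. Comte and Johannes proved an adaptive risk bound in this model under $28$ moments. We show that their bound can be attained under $k$ moments if and only if $k>4$. For $k>4$ it is attained without their conditions on the eigenvalues, by an estimator that uses no information on the distribution. For $k=4$ the minimax rate is unchanged, but adaptation costs a logarithmic factor, even for polynomially decaying eigenvalues and conditionally centered errors. More generally, we determine the optimal adaptive rate for all eigenvalues, ellipsoids and weighted risks when the response has $q$ moments and the regressor has $k\ge q>2$ moments. This gives a necessary and sufficient condition for adaptation without loss.
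\end{abstract}

\noindent\emph{Keywords:} model selection; self-normalization; heavy tails; optimal adaptive rate.\\
\emph{AMS subject classifications:} Primary 62G05; secondary 62J05, 62G08.

\section{Introduction}
The functional linear model describes how a real response $Y$ depends on a random curve $X\in L^2[0,1]$ through
\begin{equation}\label{model}
Y=\langle\beta,X\rangle+\sigma\epsilon,\qquad\sigma>0.
\end{equation}
Here $X$ is centered, and $\epsilon$ is centered, has unit variance and is uncorrelated with $X$. We observe $n$ independent copies of $(Y,X)$ and wish to recover $\beta$. The model is called circular if $X$ is $1$-periodic and second order stationary. The trigonometric basis $(\varphi_j)$ then diagonalizes the covariance operator $\Gamma$, whose eigenvalues $\lambda_j>0$ are unknown. Write $[f]_j=\langle f,\varphi_j\rangle$. The loss is a weighted norm $\nw f^2=\sum_j\omega_j[f]_j^2$, which covers the estimation of derivatives. Smoothness is described by the ellipsoids $\mathcal F_\gamma^\rho=\{f:\|f\|_\gamma^2\le\rho\}$.

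\citet{J09} obtained minimax rates in this model. \citet[Theorem 4.1 of the arXiv version]{CJ10} selected the dimension of a series estimator from the data. They bounded its risk over $\mathcal F_\gamma^\rho$ by a multiple of
\begin{equation}\label{CJ}
\min_{m\ge1}\max\Bigl(\frac{\omega_m}{\gamma_m},\frac{\delta_m}n\Bigr),\qquad
\delta_m=m\Delta_m\frac{\log(\kappa_m\vee(m+2))}{\log(m+2)},
\end{equation}
where $\Delta_m=\max_{j\le m}\omega_j/\lambda_j$ and $\kappa_m=\max_{j\le m}(\omega_j\vee1)/\lambda_j$. Their theorem requires $28$ moments of $Y$ and of the scores $[X]_j/\sqrt{\lambda_j}$, as well as several conditions linking $\lambda$, $\omega$ and $\gamma$. Their penalty contains the variance of $Y$ and a bound on fourth moments, both treated as known.

Later work removed circularity. \citet{CJ12} treat general weighted risks with errors independent of $X$, and \citet{CZZ} use block thresholding of principal components. For the prediction risk, \citet{BMR} need only slightly more than four moments of an independent error, but their scores are independent and have moments of all orders. These papers give sufficient conditions. We ask how many moments adaptation actually requires in model \eqref{model}.

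Suppose that $Y$ has $q$ moments and the scores have $k\ge q>2$ moments. We prove that \eqref{CJ} can be attained adaptively if and only if
\[
\frac1q+\frac1k<\frac12 .
\]
Thus $28$ can be replaced by any number above $4$, and for Gaussian $X$ any moment of $Y$ of order above $2$ is enough. On the boundary, for instance at $q=k=4$, the usual rate over each single Sobolev ellipsoid is still attainable, but no estimator attains it for two of them at once. A logarithmic cost of adaptation for a global risk is known in severely ill-posed problems \citep{T00}. Here the tails cause it in a mildly ill-posed problem. Both statements follow from matching upper and lower bounds that hold for all $\lambda$, $\omega$, $\gamma$ and all $k\ge q>2$.

Several of our tools are borrowed. We select the dimension by penalization as in \citet{BBM} and \citet{CJ10}. The penalty combines a trace and an operator norm, a form familiar from mean estimation \citep{LM}. We analyze it by symmetrization in the spirit of \citet{Pa}. Clipped means, and lower bounds based on rare large values, come from \citet{Ca}, \citet{BCL} and \citet{DLLO}. The constrained risk argument is due to \citet{BL}. For least squares, \citet{HW} showed that dependence between errors and design changes the moments required.

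Section \ref{s2} introduces the assumptions and the rates. Section \ref{s3} defines the estimator and bounds its risk. Section \ref{s4} shows that the bound is optimal. The proofs are in the Appendix.

\section{Background to the methodology}\label{s2}
\subsection{Notations and basic assumptions}
\paragraph{Circular model.} Throughout, $\lambda$ is a positive sequence with $\lambda_{2j}=\lambda_{2j+1}$ and $\tr\Gamma=\sum_j\lambda_j<\infty$. It need not be monotone. The scores $\xi_j=[X]_j/\sqrt{\lambda_j}$ are centered and orthonormal. Conversely, any centered orthonormal sequence $(\xi_j)$ defines a circular regressor $X=\sum_j\sqrt{\lambda_j}\xi_j\varphi_j$. We put $g_j=\E Y[X]_j=\lambda_j[\beta]_j$, $\sigma_Y^2=\E Y^2$ and $f_m=\sum_{j\le m}[f]_j\varphi_j$. We write $\|U\|_r=(\E|U|^r)^{1/r}$ for random variables, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix.

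\paragraph{Moment assumptions.} We constrain the individual scores only. Nothing is assumed about their linear combinations or their joint law.
\begin{assumption}\label{aM}
For some $2<q\le k<\infty$ and $\eta\ge1$, we have $\|Y\|_q\le\eta\sigma_Y$ and $\sup_j\|\xi_j\|_k\le\eta$.
\end{assumption}
The range $q\le k$ is the natural one, since $\|\langle\beta,X\rangle\|_k\le\eta\sum_j\sqrt{\lambda_j}|[\beta]_j|<\infty$, so that $Y$ has $q$ moments exactly when $\epsilon$ has. Three exponents will be used:
\[
\mu=\frac1q+\frac1k,\qquad\alpha=\min(1,2-2\mu),\qquad\vartheta=\frac{1-2\mu}{1-2/k}<1 .
\]
If $q=k$, then $\vartheta=(k-4)/(k-2)$, and $\mu<1/2$ means $k>4$.

\paragraph{Regularity conditions.} The weights satisfy the basic condition of \citet{CJ10}.
\begin{assumption}\label{aR}
The sequences $\omega$ and $\gamma$ are positive with $\omega_1=\gamma_1=1$. The sequences $1/\gamma_j$ and $b_j:=\omega_j/\gamma_j$ are non-increasing and tend to zero.
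\end{assumption}
Let $\cP_\gamma$ be the set of laws of $(Y,X)$ in the circular model with eigenvalues $\lambda$ that satisfy Assumption \ref{aM}, $\sigma\le1$ and $\beta\in\mathcal F_\gamma^\rho$. Let $\cP_0$ be the subset where $\beta=0$. The subsets $\cQ_\gamma\subset\cP_\gamma$ and $\cQ_0\subset\cP_0$ are defined by the additional condition $\E[\epsilon\mid X]=0$. The maximal risk over a class $\cP$ is $\cR(\breve\beta,\cP)=\sup_{\cP}\E\nw{\breve\beta-\beta}^2$.

In every lower bound, and hence in every claim of optimality or necessity, we assume $\eta\ge\sqrt{2k}$. The classes then contain Gaussian laws. The estimators in the lower bounds may depend on $\lambda,\rho,q,k$ and $\eta$.

\subsection{Minimax and adaptive rates}
Put $w_j=\omega_j/\lambda_j$, $W_J=\sum_{j\in J}w_j$ and
\[
S_m=\sum_{j\le m}w_j,\qquad L_m=\log(e+S_m),\qquad
\Lambda_m=\max_{\emptyset\ne J\subset\{1,\dots,m\}}|J|^{-\vartheta}W_J .
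\]
The factor that adaptation will cost in dimension $m$ is
\begin{equation}\label{nu}
\nu_m=\begin{cases}1+L_m\Lambda_m/S_m&\text{if }\mu\le1/2,\\ L_m^\alpha&\text{if }\mu>1/2.\end{cases}
\end{equation}
We always have $1\le\nu_m\le2L_m$, and $\nu_m=1+L_m$ if $\mu=1/2$. Define the non-decreasing sequence $\psi_m=\nu_mS_mn^{-\alpha}$, with $\psi_0=0$, and the rates
\[
R_n^*=\max_{m\ge1}\min(S_mn^{-\alpha},b_m),\qquad R_n^\diamond=\max_{m\ge1}\min(\psi_m,b_m).
\]
The subject of this paper is $R_n^\diamond$. The rate $R_n^*$ is the benchmark for known $\gamma$, and our proofs give it along the way.

\begin{prop}\label{pMM}
For $n\ge4$ we have $cR_n^*\le\inf_{\breve\beta}\cR(\breve\beta,\cP_\gamma)\le CR_n^*$, where $c,C>0$ depend only on $q,k,\eta,\rho$ and $\tr\Gamma$. If $\mu\le1/2$, the same holds for $\cQ_\gamma$.
\end{prop}

\subsection{Examples of rates}\label{ex}
Let $\omega_j=j^{2s}$. If $\mu<1/2$, the inequality $W_J\le\min(S_m,|J|\Delta_m)$ gives
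\begin{equation}\label{interp}
\Lambda_m\le S_m^{1-\vartheta}\Delta_m^\vartheta,\qquad\nu_m\le1+L_m(\Delta_m/S_m)^\vartheta .
\end{equation}
Hence $\nu$ is bounded whenever $\mu<1/2$ and $\lambda_j\asymp j^{-2a}$, whatever the value of $s$.

\paragraph{Case [P-P].} Let $\gamma_j=j^{2p}$ and $\lambda_j\asymp j^{-2a}$, with $p>\max(0,s)$, $a>1/2$ and $2a+2s+1>0$. Then $S_m\asymp m^{2a+2s+1}$. With $\varrho=(2p-2s)/(2p+2a+1)$ we obtain
\[
\begin{array}{c|ccc}
&\mu<1/2&\mu=1/2&\mu>1/2\\\hline
R_n^*&n^{-\varrho}&n^{-\varrho}&n^{-\alpha\varrho}\\
R_n^\diamond&n^{-\varrho}&(n/\log n)^{-\varrho}&(n/\log n)^{-\alpha\varrho}
\end{array}
\]

\paragraph{Case [E-P].} With the same $\lambda$ and $s$, let $\gamma_j=\exp(j^{2p}-1)$, $p>0$. Then $R_n^*\asymp n^{-\alpha}(\log n)^{(2a+2s+1)/(2p)}$. The ratio $R_n^\diamond/R_n^*$ is bounded if $\mu<1/2$, and has order $(\log\log n)^\alpha$ otherwise.

\paragraph{Case [P-E].} Let $\gamma_j=j^{2p}$ with $p>\max(0,s)$, and $\lambda_j\asymp\exp(-\lfloor j/2\rfloor^{2a})$ with $a>0$. Both rates have order $(\log n)^{-(p-s)/a}$ for all $k\ge q>2$.

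\section{A model selection approach under weak moment conditions}\label{s3}
\subsection{Definition of the estimator}
Let $N=\lfloor n/4\rfloor$ and take four disjoint groups $I_1,\dots,I_4$ of $N$ observations. Let $\hl_j$ be the median of the three averages of $[X_i]_j^2$ over $I_1$, $I_2$ and $I_3$. Let $\hs^2$ be the average of $Y_i^2$ over $I_1$. With $1/0=\infty$, put
\[
\wh S_m=\sum_{j\le m}\omega_j/\hl_j,\qquad\wh L_m=\log(e+\wh S_m),\qquad
\wh M=\max\{0\le m\le n:\wh S_m\le2n\}.
\]
Given estimators $\wh g_j$ and a penalty with $\pen(0)=0$, define
\[
\hb_m=\sum_{j\le m}\frac{\wh g_j}{\hl_j}\varphi_j,\qquad
\wh m\in\mathop{\arg\min}_{0\le m\le\wh M}\bigl\{-\nw{\hb_m}^2+\pen(m)\bigr\}.
\]
The final estimator $\hb$ is the $\nw\cdot$-projection of $\hb_{\wh m}$ on the ball $\{\nw f\le n\}$. We use two versions.

\paragraph{Version I.} Let $\wh g_j=N^{-1}\sum_{i\in I_4}Y_i[X_i]_j$. With $Z_{i,m}=(\sqrt{\omega_j}\,Y_i[X_i]_j/\hl_j)_{j\le m}$, set
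\[
\wh\Sigma_m=\frac1N\sum_{i\in I_4}Z_{i,m}Z_{i,m}^\top,\qquad
\pen(m)=\frac{128}N\bigl\{\tr\wh\Sigma_m+2\wh L_m\|\wh\Sigma_m\|+\hs^2\wh S_m\bigr\}.
\]
This version depends only on the data and on the loss $\omega$.

\paragraph{Version II.} Let $\chi_t(u)=\max(-t,\min(u,t))$ and $t_j=2\eta^2\hs\hl_j^{1/2}(N/\wh L_j)^\mu$. Set
\[
\wh g_j=\frac1N\sum_{i\in I_4}\chi_{t_j}(Y_i[X_i]_j),\qquad
\pen(m)=256\,\eta^4\hs^2\wh S_m(\wh L_m/N)^\alpha .
\]
This version also uses $\mu$ and $\eta$.

\subsection{An upper bound}
\begin{theo}\label{tU}
Let Assumption \ref{aM} hold. Use Version I if $\mu<1/2$ and Version II if $\mu\ge1/2$. There is $C=C(q,k,\eta)$ such that, for all $n\ge\max(4,\nw\beta)$ and all $0\le m\le n$ with $S_m\le n$,
\begin{equation}\label{oracle}
\E\nw{\hb-\beta}^2\le C\bigl\{\nw{\beta-\beta_m}^2+\sigma_Y^2\psi_m+(1+\sigma_Y^2+\nw\beta^2)n^{-\alpha}\bigr\}.
\end{equation}
Moreover, there is $C'=C'(q,k,\eta,\rho,\tr\Gamma)$ such that, for all $n\ge4$ and all $\gamma$ satisfying Assumption \ref{aR},
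\begin{equation}\label{up}
\cR(\hb,\cP_\gamma)\le C'R_n^\diamond .
\end{equation}
\end{theo}

\begin{coro}\label{cU}
If $\mu<1/2$, then $\psi_m\le C(q,k)\delta_m/n$ for all $m\ge1$. Hence Version I attains the bound \eqref{CJ} for every $\lambda$ and all $\omega,\gamma$ satisfying Assumption \ref{aR}.
\end{coro}

\begin{rem}
By \eqref{interp}, if $\mu<1/2$ and $\lambda_j\asymp j^{-2a}$, Version I is minimax optimal for every ellipsoid and every $s\in\mathbb R$. The corresponding result for the fully adaptive estimator of \citet{CJ10} needs $a+s\ge0$.
\end{rem}

\section{Optimality of the rate and of the moment condition}\label{s4}
\subsection{A lower bound}
By \eqref{oracle}, $\hb$ has risk $O(n^{-\alpha})$ on $\cP_0$. The next theorem shows that even a much weaker performance at $\beta=0$ forces the rate $R_n^\diamond$ on $\cP_\gamma$.

\begin{theo}\label{tL}
Let $K\ge1$ and $0<\tau\le1$. There is $c=c(K,\tau,q,k,\eta,\rho,\tr\Gamma)>0$ such that, for all $n\ge4$, all $\gamma$ satisfying Assumption \ref{aR} and every estimator $\breve\beta$,
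\[
\cR(\breve\beta,\cP_0)\le K(n^{-\alpha})^\tau(R_n^\diamond)^{1-\tau}
\quad\Longrightarrow\quad\cR(\breve\beta,\cP_\gamma)\ge cR_n^\diamond .
\]
If $\mu\le1/2$, the same implication holds with $\cQ_0,\cQ_\gamma$ in place of $\cP_0,\cP_\gamma$.
\end{theo}

\begin{coro}\label{cL}
Fix $\lambda,\omega,\rho,q,k$ and $\eta$.
\begin{itemize}
\item[(i)] There is a sequence of estimators with $\cR(\breve\beta,\cP_\gamma)=O(R_n^*)$ for every $\gamma$ satisfying Assumption \ref{aR} if and only if $\sup_m\nu_m<\infty$. For $\mu\ge1/2$ this means $\sum_j\omega_j/\lambda_j<\infty$.
\item[(ii)] Consider case \textup{[P-P]} with $\mu\ge1/2$, and let $p<p'$. An estimator with risk $O(R_n^\diamond)$ for smoothness $p'$ has risk at least of order $(n/\log n)^{-\alpha\varrho}$ for smoothness $p$.
\end{itemize}
If $\mu\le1/2$, both statements also hold for the classes $\cQ_\gamma$.
\end{coro}

In case [P-P] with $a+s\ge0$, the bound \eqref{CJ} has order $n^{-\varrho}$. By (ii), no estimator attains it for two values of $p$ when $\mu\ge1/2$. The moment condition of Corollary \ref{cU} is therefore necessary.

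\begin{rem}
Moments beyond the fourth still matter for other eigenvalues. Let $q=k>4$, $\omega\equiv1$ and $\lambda_j\asymp\exp(-j^{2a})$ with $0<a<1/2$. Then $S_m\asymp m^{1-2a}w_m$, and the last $\lceil m^{1-2a}\rceil$ weights have order $w_m$. With \eqref{interp} this gives $\nu_m\asymp1+m^{2a-(1-2a)\vartheta}$. So adaptation to all ellipsoids is possible without loss if and only if
\[
a\le\frac{k-4}{4(k-3)} .
\]
\end{rem}

Version II uses information on the moments. For $\mu>1/2$ this cannot be avoided: by the next result, no estimator satisfies \eqref{oracle} on both sides of the threshold.

\begin{prop}\label{pK}
Let $\mu>1/2$ and $\sup_jw_j=\infty$. Suppose that, for each fixed $j$, the risk of $\breve\beta$ is $o(n^{-\alpha})$ uniformly over the Gaussian laws with $\sigma\le1$, eigenvalues $t\lambda$, $1/2\le t\le1$, and slope $u\varphi_j$, $|u|\le1$. Then $n^\alpha\cR(\breve\beta,\cP_0)\to\infty$.
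\end{prop}

\subsection{Conditionally centered errors}
For $\mu\le1/2$, the condition $\E[\epsilon\mid X]=0$ changes none of the rates above. For $\mu>1/2$ it does. Heavy tails then raise the degree of ill-posedness from $a$ to $a+|\vartheta|/2$.

\begin{theo}\label{tC}
Consider case \textup{[P-P]} with $a+s\ge0$ and $\mu\ge1/2$, and put
\[
r_n=(n/\log n)^{-(2p-2s)/(2p+2a+1+|\vartheta|)} .
\]
There is an estimator, depending only on $s,q,k,\eta$, whose maximal risk over $\cQ_\gamma$ is $O(r_n)$ for all $a,p,\rho$. Conversely, if $\cR(\breve\beta,\cQ_0)=O(n^{-\tau}r_n)$ for some $\tau>0$, then $\liminf_n\cR(\breve\beta,\cQ_\gamma)/r_n>0$.
\end{theo}

\paragraph{Conclusion.} In the circular model with uncorrelated errors, $R_n^\diamond$ is the optimal adaptive rate for all $k\ge q>2$, and \eqref{CJ} is attainable exactly when $1/q+1/k<1/2$. The threshold is the same for conditionally centered errors. Our lower bounds use heteroscedastic errors, so they do not identify the threshold for errors independent of $X$. For conditionally centered errors and $\mu>1/2$, we have determined the rate only in the setting of Theorem \ref{tC}.

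\appendix
\section{Appendix}
We use the following inequality twice. For $J\subset\{1,\dots,m\}$, the bound $\omega_j=b_j\gamma_j\ge b_m$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{trace}
W_J\ge b_m\sum_{j\in J}\lambda_j^{-1}\ge b_m|J|^2/\tr\Gamma .
\end{equation}

\subsection{Proof of Theorem \ref{tU}}
The proof relies on Lemmas \ref{lA}--\ref{lS}, given at the end of this subsection. Constants depend only on $q,k,\eta$. Since $\nw\beta\le n$, the final projection does not increase the loss, and the loss is at most $4n^2$. We may therefore assume $n\ge n_0(q,k,\eta)$ and discard events of probability at most $Cn^{-3}$. Let $\E'$ and $P'$ denote conditioning on the groups $I_1,I_2,I_3$.

\paragraph{The eigenvalues.} Define
\[
\Omega=\{\hs^2\ge\sigma_Y^2/2\ \text{ and }\ \hl_j\ge\lambda_j/2\text{ for all }j\le n\}.
\]
Lemma \ref{lA}(ii) with $r=\min(2,q/2)$ gives $P(\Omega^c)\le(3n+1)e^{-cN}$. On $\Omega$ we have $\wh S_m\le2S_m$ and $\wh L_m\le2L_m$ for $m\le n$. In particular, every $m$ allowed in \eqref{oracle} satisfies $m\le\wh M$.

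On $\Omega$ define $f$ by $[f]_j=g_j/\hl_j$ for $j\le n$ and $[f]_j=[\beta]_j$ for $j>n$. Fix $j\le n$, and let $e_1,e_2,e_3$ be the relative errors of the three averages defining $\hl_j$. At least two of them are as large in absolute value as their median, so
\[
(\hl_j/\lambda_j-1)^2\le|e_1e_2|+|e_1e_3|+|e_2e_3| .
\]
By independence and Lemma \ref{lA}(i) with $r=\min(2,k/2)$, the right side has expectation at most $CN^{-\min(1,2-4/k)}$. This is at most $Cn^{-\alpha}$ because $q\le k$. Since $\lambda_j/\hl_j\le2$ on $\Omega$, we obtain
\begin{equation}\label{eig}
\E\nw{f-\beta}^2\one_\Omega\le Cn^{-\alpha}\nw\beta^2,\qquad
\nw{f-f_m}^2\le4\nw{\beta-\beta_m}^2\ \text{ on }\Omega .
\end{equation}

\paragraph{The contrast.} From now on we work on $\Omega$. Put
\[
T_m=\nw{\hb_m-f_m}^2,\qquad Q=\max_{m\le\wh M}\bigl(T_m-\pen(m)/4\bigr)_+ .
\]
For $m\le\wh M$, the function $\hb_m$ minimizes $\nw t^2-2\langle t,\hb_{\wh M}\rangle_\omega$ over the span of $\varphi_1,\dots,\varphi_m$, and the minimum is $-\nw{\hb_m}^2$. Comparing $\hb_{\wh m}$ with $f_m$ gives
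\[
\nw{\hb_{\wh m}-f}^2\le\nw{f_m-f}^2+\pen(m)-\pen(\wh m)+2\nw{\hb_{\wh m}-f_m}T_{m\vee\wh m}^{1/2}.
\]
The last term is at most
\[
\tfrac14\nw{\hb_{\wh m}-f_m}^2+4T_{m\vee\wh m}
\le\tfrac12\nw{\hb_{\wh m}-f}^2+\tfrac12\nw{f_m-f}^2+\pen(m)+\pen(\wh m)+4Q .
\]
Hence $\nw{\hb_{\wh m}-f}^2\le3\nw{f-f_m}^2+4\pen(m)+8Q$. In view of \eqref{eig} and $\E\hs^2=\sigma_Y^2$, inequality \eqref{oracle} follows once we find an event $\mathcal E$ such that
\begin{equation}\label{goal}
P'(\mathcal E^c)\le Cn^{-3},\qquad\E'Q\one_{\mathcal E}\le C\hs^2n^{-\alpha},\qquad
\E'\pen(m)\le C\hs^2\psi_m\quad(m\le\wh M).
\end{equation}

\paragraph{Proof of \eqref{goal} for Version I.} Let $r=\min(2,1/(2\mu))>1$, $A_m=\hs^2\wh S_m$ and $B_m=4\eta^4A_m$. H\"older's inequality gives $\|Y\xi_j\|_{1/\mu}\le\eta^2\sigma_Y$. By Minkowski's inequality,
\begin{equation}\label{Bm}
(\E'|Z_{i,m}|^{2r})^{1/r}\le\eta^4\sigma_Y^2\sum_{j\le m}\omega_j\lambda_j/\hl_j^2\le B_m .
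\end{equation}
Put $x_m=2\wh L_m$, $\Sigma_m=\E'\wh\Sigma_m$, $y=N^{-(r-1)/(2r)}$ and
\[
V_m=\tr\wh\Sigma_m+x_m\|\wh\Sigma_m\|,\qquad v_m=\tr\Sigma_m+x_m\|\Sigma_m\| .
\]
Lemma \ref{lA}(i), applied to $Z_{i,m}Z_{i,m}^\top$ in the Frobenius norm, gives $\E'V_m\le v_m+2x_myB_m$.

Next apply Lemma \ref{lA}(ii) to $|Z_{i,m}|^2$ and to $\langle u,Z_{i,m}\rangle^2$, where $u$ is a leading unit eigenvector of $\Sigma_m$. This yields an event $\mathcal E$ with $P'(\mathcal E^c)\le2ne^{-\sqrt N}$ on which
\[
V_m\ge v_m-2(1+x_m)yB_m\qquad\text{for all }1\le m\le\wh M .
\]
Since $x_m\le2\log(e+2n)$, we have $(2+4x_m)yB_m\le A_m$ for $n\ge n_0$. Therefore $\E'V_m\le v_m+A_m$, and on $\mathcal E$ also $\E'V_m\le V_m+A_m$. It follows that on $\mathcal E$
\[
N\pen(m)/4=32(V_m+A_m)\ge16V_m+16\E'V_m .
\]
Now $T_m$ is the squared distance between the average of the $Z_{i,m}$ and its conditional mean. By \eqref{Bm}, Lemma \ref{lS} applies with $K=4\eta^4\hs^2$, and it gives $\E'Q\one_{\mathcal E}\le C\hs^2/N$.

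Finally, the $j$th coordinate of $Z_{i,m}$ is a copy of $(\lambda_j/\hl_j)\sqrt{w_j}\,Y\xi_j$, with $\lambda_j/\hl_j\le2$. Lemma \ref{lP} thus gives $\|\Sigma_m\|\le C\hs^2\Lambda_m$. Together with $\tr\Sigma_m\le B_m$, this shows $\E'\pen(m)\le C\hs^2(S_m+L_m\Lambda_m)/n=C\hs^2\psi_m$.

\paragraph{Proof of \eqref{goal} for Version II.} Take for $\mathcal E$ the whole space. The bound on the penalty follows from $\wh S_m\le2S_m$ and $\wh L_m\le2L_m$.

Let $r=1/\mu\in(1,2]$. The variable $U=Y[X]_j/t_j$ satisfies $\E'|U|^r\le\wh L_j/N$. For all real $u$ we have $e^{\chi_1(u)}\le1+u+2|u|^r$. Applying this to $\pm U$ and using independence gives
\[
\E'\exp\{\pm N(\wh g_j-g_j)/t_j\}\le e^{2\wh L_j}.
\]
So $D_j=N|\wh g_j-g_j|/(t_j\wh L_j)$ satisfies $P'(D_j>u)\le2e^{(2-u)\wh L_j}$, and
\[
\E'(D_j^2-16)_+\le\int_4^\infty4ue^{(2-u)\wh L_j}\,du\le20\,e^{-2\wh L_j}/\wh L_j .
\]
By the definition of $t_j$ and since $\alpha=2-2\mu$,
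\begin{equation}\label{TII}
T_m=4\eta^4\hs^2\sum_{j\le m}\frac{\omega_j}{\hl_j}\Bigl(\frac{\wh L_j}N\Bigr)^\alpha D_j^2 .
\end{equation}
If every $D_j^2$ is replaced by $16$, the right side is at most $\pen(m)/4$. Consequently,
\[
\E'Q\le\frac{80\eta^4\hs^2}{N^\alpha}\sum_{j\le\wh M}\frac{\wh S_j-\wh S_{j-1}}{(e+\wh S_j)^2}
\le\frac{80\eta^4\hs^2}{N^\alpha}\int_0^\infty\frac{du}{(e+u)^2}.
\]
This completes the proof of \eqref{oracle}.

\paragraph{Proof of \eqref{up}.} On $\cP_\gamma$ we have $\nw\beta^2\le\rho$, $\sigma_Y^2\le1+\rho\tr\Gamma$ and $\nw{\beta-\beta_m}^2\le\rho b_{m+1}$. Also $R_n^\diamond\ge R_n^*\ge n^{-\alpha}\min(1,1/\tr\Gamma)$. As the loss is at most $(n+\sqrt\rho)^2$, we may assume $n\ge\max(\sqrt\rho,\tr\Gamma)$.

Let $m$ be the largest index with $\psi_m\le b_m$, or $m=0$ if there is none. Then $\max(\psi_m,b_{m+1})\le R_n^\diamond$. If $m\ge1$, then $S_m\le n\psi_m\le nb_m\le n$, and \eqref{trace} gives $m^2\le n\tr\Gamma\le n^2$. So \eqref{oracle} applies to this $m$, which proves \eqref{up}.\qed

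\paragraph{Technical assertions.}
\begin{lem}\label{lA}
Let $1<r\le2$, and let $\bar U$ be the average of $N$ independent copies of a Euclidean random vector $U$ with $\|U\|_r\le B$.
\begin{itemize}
\item[(i)] $\E|\bar U-\E U|\le2BN^{1/r-1}$.
\item[(ii)] If $U$ is real and nonnegative, then $P(\bar U<\E U-2yB)\le\exp(-Ny^{r/(r-1)})$ for $y>0$.
\end{itemize}
\end{lem}
\begin{proof}
By symmetrization, $N\E|\bar U-\E U|\le2\E(\sum|U_i|^2)^{1/2}\le2\E(\sum|U_i|^r)^{1/r}\le2BN^{1/r}$.

For (ii) take $B=1$. Since $e^{-u}\le1-u+u^r$ for $u\ge0$, we have $\E e^{-t(U-\E U)}\le e^{t^r}$ for $t>0$. The probability is thus at most $\exp\{-N(2yt-t^r)\}$. Choose $t=y^{1/(r-1)}$.
\end{proof}

The next lemma explains the appearance of $\Lambda_m$. It is a variant of Paley's inequality for orthonormal systems \citep[Chapter XII]{Z}.
\begin{lem}\label{lP}
Under Assumption \ref{aM} with $\mu<1/2$, we have for all $u\in\mathbb R^m$
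\[
\E\Bigl(Y\sum_{j\le m}u_j\sqrt{w_j}\,\xi_j\Bigr)^2\le C(q,k,\eta)\,\sigma_Y^2\Lambda_m|u|^2 .
\]
\end{lem}
\begin{proof}
By homogeneity let $\sigma_Y=\Lambda_m=1$. The $d$th largest of $w_1,\dots,w_m$ is then at most $d^{\vartheta-1}$. For $l\ge0$, let $F_l$ be the sum of the terms $u_j\sqrt{w_j}\xi_j$ whose weight has rank in $[2^l,2^{l+1})$. Let $a_l$ be the Euclidean norm of the corresponding part of $u$. With $h=2^{(1-\vartheta)/2}>1$, orthonormality and the triangle inequality give
\[
\|F_l\|_2\le h^{-l}a_l,\qquad\|F_l\|_k\le\eta h^{-l}2^{l/2}a_l=\eta2^{l\vartheta/2}a_l .
\]
Let $E_0=\{|Y|\le1\}$ and $E_i=\{h^{i-1}<|Y|\le h^i\}$ for $i\ge1$. Then $P(E_i)\le\eta^qh^{-q(i-1)}$. The definition of $\vartheta$ gives $h^{q(1/2-1/k)}=\sqrt2$, so $P(E_i)^{1/2-1/k}\le C2^{-i/2}$. By H\"older's inequality,
\[
\|Y\one_{E_i}F_l\|_2\le h^i\min\bigl(\|F_l\|_2,\ C2^{-i/2}\|F_l\|_k\bigr)
\le Ca_l\min\bigl(h^{i-l},\,2^{-(i-l)\vartheta/2}\bigr).
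\]
Since $\vartheta>0$, the last factor is summable over $i-l\in\mathbb Z$. Young's convolution inequality yields $\sum_i(\sum_l\|Y\one_{E_i}F_l\|_2)^2\le C\sum_la_l^2$, which proves the lemma.
\end{proof}

\begin{lem}\label{lS}
Let $Z_1,\dots,Z_N$ be i.i.d.\ in $\mathbb R^M$. Let $Z_{i,m}$ consist of the first $m$ coordinates of $Z_i$, and let $\bar Z_m$ and $\wh\Sigma_m$ be the averages of $Z_{i,m}$ and $Z_{i,m}Z_{i,m}^\top$. Suppose that $1\le x_1\le\dots\le x_M$ and $\E|Z_{1,m}|^2\le Ke^{x_m/2}$ for all $m$. Then, with $V_m=\tr\wh\Sigma_m+x_m\|\wh\Sigma_m\|$ and a numerical constant $C$,
\[
\E\max_{m\le M}\bigl(N|\bar Z_m-\E\bar Z_m|^2-16V_m-16\E V_m\bigr)_+\le CK .
\]
\end{lem}
\begin{proof}
Mark an independent copy of the sample by primes. Put $D_{i,m}=Z_{i,m}-Z'_{i,m}$ and
\[
G_m=N^{-1}\sum_iD_{i,m}D_{i,m}^\top,\qquad u_m=2\tr G_m+4x_m\|G_m\| .
\]
Since $G_m\preceq2\wh\Sigma_m+2\wh\Sigma_m'$, we have $u_m\le8(V_m+V_m')$. Let $\zeta_i$ be independent uniform signs and $H_m=N^{-1}|\sum_i\zeta_iD_{i,m}|^2$. By Jensen's inequality and the symmetry of the differences, it suffices to bound $\E\max_m(H_m-2u_m)_+$.

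Indices with $G_m=0$ contribute nothing. For the others we linearize with a standard Gaussian vector $g$, as in \citet{HKZ}. For $t=1/(4\|G_m\|)$,
\[
\E_\zeta e^{tH_m}=\E_g\prod_i\cosh\bigl(\sqrt{2t/N}\langle g,D_{i,m}\rangle\bigr)
\le\E_ge^{tg^\top G_mg}=\det(I-2tG_m)^{-1/2}\le e^{2t\tr G_m}.
\]
Integrating the resulting tail bound gives $\E_\zeta(H_m-u_m)_+\le4\|G_m\|e^{-x_m}\le u_me^{-x_m}$.

Both $H_m$ and $u_m$ are non-decreasing in $m$. Let $\mathcal M$ consist of the last index of each nonempty set $\{m:2^{l-1}<u_m\le2^l\}$, $l\in\mathbb Z$. This set does not depend on the signs, so
\[
\E_\zeta\max_m(H_m-2u_m)_+\le\sum_{m\in\mathcal M}\E_\zeta(H_m-u_m)_+\le\sum_{m\in\mathcal M}u_me^{-x_m}.
\]
For each value $i$ taken by $\lfloor x_m\rfloor$, let $m(i)$ be the last index with this value. It is not random. The terms with $\lfloor x_m\rfloor=i$ lie in distinct dyadic classes, so their sum is at most $4u_{m(i)}e^{-i}\le40ie^{-i}\tr G_{m(i)}$. Since $\E\tr G_{m(i)}\le2Ke^{(i+1)/2}$, summing over $i\ge1$ completes the proof.
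\end{proof}

\subsection{Proof of Corollary \ref{cU}}
We have $S_m\le m\Delta_m\le\delta_m$, $\Lambda_m\le m^{1-\vartheta}\Delta_m$ and $L_m\le\log(e+m\kappa_m)\le2\log(\kappa_m\vee(m+2))$. Hence
\[
n\psi_m\le\delta_m\{1+2m^{-\vartheta}\log(m+2)\},
\]
and the bracket is bounded because $\vartheta>0$. By monotonicity, $R_n^\diamond\le\max(\psi_m,b_m)$ for every $m\ge1$.\qed

\subsection{Proofs of Proposition \ref{pMM} and Theorem \ref{tL}}
Both proofs use Lemma \ref{lT} below. Recall that a standard normal variable has $L^k$-norm at most $\sqrt{k-1}$.

\paragraph{Proof of Proposition \ref{pMM}.} For the upper bound, choose $m$ as in the proof of \eqref{up}, with $S_mn^{-\alpha}$ in place of $\psi_m$. Use the projection of $\hb_{m\wedge\wh M}$ on $\{\nw f\le n\}$. If $\mu<1/2$, take $\wh g_j$ from Version I. Otherwise take it from Version II with $\wh L_j$ replaced by $1$. By \eqref{Bm} or \eqref{TII}, respectively, $\E'T_m\le C\hs^2S_mn^{-\alpha}$ on $\Omega$. Since $\nw{\hb_m-f}^2=T_m+\nw{f-f_m}^2$, the bound follows from \eqref{eig}.

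For the lower bound fix $m$. If $\mu>1/2$, apply Lemma \ref{lT}(ii) with $x=1$. If $\mu\le1/2$, take $X$ and $\epsilon$ independent and Gaussian, $\sigma=1$, and
\[
\beta=\sum_{j\le m}\pm t\lambda_j^{-1/2}\varphi_j,\qquad t^2=\min\{1/(2n),\rho b_m/S_m\}.
\]
These laws belong to $\cQ_\gamma$. Changing one sign gives a Kullback--Leibler divergence $2nt^2\le1$ between the sample laws. Assouad's lemma bounds the maximal risk from below by $ct^2S_m$. In both cases, maximize over $m$.\qed

\paragraph{Proof of Theorem \ref{tL}.} Choose $m$ with $R:=R_n^\diamond=\min(\psi_m,b_m)$, and put $z=n^\alpha R$. Let $\nu_*\ge2$ be a large constant. If $S_m\ge z$ or $\nu_m\le\nu_*$, then $R_n^*\ge R/\nu_*$, and Proposition \ref{pMM} gives the claim.

Otherwise $\nu_*<2L_m\le2\log(e+z)$, so the choice of $\nu_*$ makes $z$ as large as we wish. In particular $x:=(\tau/2)\log z\ge\tau L_m/4$. If $\mu\le1/2$, then $\nu_m>2$ implies $\Lambda_mx/n\ge\tau\psi_m/8$. If $\mu>1/2$, then $S_m(x/n)^\alpha\ge\tau\psi_m/4$. The assumed bound on the risk at $\beta=0$ equals $KRz^{-\tau}$. By part (i) or part (ii) of Lemma \ref{lT}, respectively, the square root of the maximal risk is at least
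\[
(c_0\tau R/8)^{1/2}-(KRz^{-\tau/2})^{1/2}.
\]
For $\nu_*$ large, the second term is at most half of the first. When $\mu\le1/2$, only laws in $\cQ_0$ and $\cQ_\gamma$ were used.\qed

\paragraph{Technical assertion.}
\begin{lem}\label{lT}
Let $c_0=\min\{\rho,1/8,1/(8\tr\Gamma)\}$. For all $m\ge1$, $x>0$ and every estimator $\breve\beta$,
\begin{itemize}
\item[(i)] $\cR(\breve\beta,\cQ_\gamma)^{1/2}+\{e^x\cR(\breve\beta,\cQ_0)\}^{1/2}\ge\{c_0\min(\Lambda_mx/n,\,b_m)\}^{1/2}$;
\item[(ii)] $\cR(\breve\beta,\cP_\gamma)^{1/2}+\{e^x\cR(\breve\beta,\cP_0)\}^{1/2}\ge\{c_0\min(S_m(x/n)^{2-2\mu},\,b_m)\}^{1/2}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $J\subset\{1,\dots,m\}$ have $d\ge1$ elements, and put $\pi_d=d^{-k/(k-2)}$. For $0<\pi\le\pi_d$ and $0\le\theta\le1$, we define a law $P_\theta$ by means of an event $B$ of probability $\pi/2$.
\begin{itemize}
\item On $B$, let $\xi=\sqrt2\,\pi^{-1/k}\zeta\one_J$ and $Y=\pi^{-1/q}\zeta'/2$. Here $\zeta,\zeta'$ are uniform signs with $\E\zeta\zeta'=\theta$.
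\item Off $B$, let $\xi$ be centered Gaussian with covariance $(I-\pi^{1-2/k}\one_J\one_J^\top)/(1-\pi/2)$. Let $Y$ be uniform on $\{\pm1/2\}$ and independent of $\xi$.
\end{itemize}
The covariance is nonnegative because $\pi^{1-2/k}d\le1$. The scores are centered and orthonormal, and
\[
\|\xi_j\|_k^2\le2\{1+(k-1)^{k/2}\}^{2/k}\le2k,\qquad
\tfrac14\le\sigma_Y^2\le\tfrac38,\qquad\E|2Y|^q\le\tfrac32 .
\]
So Assumption \ref{aM} holds. Define $\beta$ by $\sqrt{\lambda_j}[\beta]_j=\E Y\xi_j=\theta\pi^{1-\mu}\one_{\{j\in J\}}/\sqrt8$. Then $Y-\langle\beta,X\rangle$ is centered and uncorrelated with $X$. Its variance is at most $\sigma_Y^2\le1$, and it is positive by the construction off $B$. Moreover
\begin{equation}\label{sep}
\nw\beta^2=\theta^2\pi^{2-2\mu}W_J/8,\qquad\|\beta\|_\gamma^2\le\nw\beta^2/b_m .
\end{equation}

If $\pi=\pi_d$, the error is conditionally centered. Indeed, off $B$ the sum $\sum_{j\in J}\xi_j$ then has variance zero, so $\langle\beta,X\rangle=0$. On $B$ we have $\langle\beta,X\rangle=\theta\zeta\pi^{-1/q}/2$. In both cases this is the conditional mean of $Y$.

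The density of $P_\theta$ with respect to $P_0$ is $1+\theta\zeta\zeta'\one_B$, with second moment $1+\pi\theta^2/2$. If $\pi\theta^2\le x/n$, the likelihood ratio of the sample has second moment at most $e^x$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cri}
\nw\beta\le\E_\theta\nw{\breve\beta-\beta}+\E_\theta\nw{\breve\beta}
\le(\E_\theta\nw{\breve\beta-\beta}^2)^{1/2}+(e^x\E_0\nw{\breve\beta}^2)^{1/2}.
\end{equation}

It remains to choose the parameters. Since $q\le k$, we have $\pi_d^{2-2\mu}\ge d^{-2}$, so \eqref{trace} gives $\pi_d^{2-2\mu}W_J\ge b_m/\tr\Gamma$. For (i), let $J$ attain $\Lambda_m$, and take $\pi=\pi_d$ and $\theta^2=\min\{1,x/(n\pi_d)\}$. As $\pi_d^{1-2\mu}=d^{-\vartheta}$, \eqref{sep} gives
\[
8\nw\beta^2\ge\min(\Lambda_mx/n,\ b_m/\tr\Gamma).
\]
For (ii), take $J=\{1,\dots,m\}$, $\pi=\min(\pi_m,x/n)$ and $\theta=1$. Then
\[
8\nw\beta^2\ge\min(S_m(x/n)^{2-2\mu},\ b_m/\tr\Gamma).
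\]
In each case decrease $\theta$ until $\nw\beta$ equals the right side of the assertion. Then $\beta\in\mathcal F_\gamma^\rho$ by \eqref{sep}, and \eqref{cri} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cL}}
(i) Sufficiency follows from Theorem \ref{tU} and $R_n^\diamond\le R_n^*\sup_m\nu_m$.

Conversely, let $\nu_{m_i}\to\infty$ along an increasing sequence. Then $S_{m_i}\to\infty$, and we may assume $S_{m_i}\ge S_{m_{i-1}}^2\ge1$. Given $\gamma_1,\dots,\gamma_j$, every sufficiently large $\gamma_{j+1}$ is compatible with Assumption \ref{aR}. We can therefore choose $\gamma$ and $n_i\uparrow\infty$ recursively, and afterwards $\gamma'$, so that
\[
\nu_{m_i}S_{m_i}n_i^{-\alpha}\le b_{m_i},\qquad b_{m_i+1}\le n_i^{-\alpha},\qquad
\omega_{m_{i-1}+1}/\gamma'_{m_{i-1}+1}\le n_i^{-\alpha}.
\]
At $n=n_i$ this gives
\[
R_n^*(\gamma)\le S_{m_i}n^{-\alpha}\le R_n^\diamond(\gamma)/\nu_{m_i},\qquad
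R_n^*(\gamma')\le S_{m_{i-1}}n^{-\alpha}\le\{n^{-\alpha}R_n^\diamond(\gamma)\}^{1/2}.
\]
The class for $\gamma'$ contains the laws with $\beta=0$. So an estimator with risk $O(R_n^*(\gamma'))$ on that class satisfies the hypothesis of Theorem \ref{tL} along $(n_i)$, with $\tau=1/2$. Its maximal risk for $\gamma$ is then at least $c\nu_{m_i}R_{n_i}^*(\gamma)$, which is not $O(R_{n_i}^*(\gamma))$.

(ii) The exponent $\varrho$ is strictly increasing in $p$. The risk at $\beta=0$ is thus $O(n^{-\tau}R_n^\diamond)$ for some $\tau\in(0,1]$, where $R_n^\diamond$ refers to $p$. Since $n^\alpha R_n^\diamond\le n$, Theorem \ref{tL} applies.\qed

\subsection{Proof of Proposition \ref{pK}}
Fix $j$. Put $\pi=1/(2n)$, $h=\pi^{1-\mu}/(1-\pi)$ and $t=(1-\pi+\pi^{1-2/k})^{-1}\in[1/2,1]$. Let $G_0,G_1,\dots$ be independent standard normal variables, and $G=\sum_{l\ge1}\sqrt{t\lambda_l}\,G_l\varphi_l$. Let $P_1$ and $P_2$ be the laws of
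\[
\bigl((hG_j+G_0)/2,\ G\bigr)\qquad\text{and}\qquad\bigl(-\pi^{-1/q}G_j/2,\ \pi^{-1/k}G\bigr).
\]
Under $P_0=(1-\pi)P_1+\pi P_2$, the eigenvalues are $\lambda$ and $\E YX=0$. For large $n$ we also have
\[
1\le4\sigma_Y^2\le4,\qquad\|2Y\|_q^2\le(q-1)(2+h^2)\le2k,\qquad\|\xi_l\|_k^2\le2(k-1).
\]
Hence $P_0\in\cP_0$.

The law $P_1$ is Gaussian with slope $\beta=h\varphi_j/(2\sqrt{t\lambda_j})$, and $\nw\beta^2\ge w_jn^{-\alpha}/8$. By hypothesis, $\E_1\nw{\breve\beta}^2\ge(w_j/8-o(1))n^{-\alpha}$. Since $P_0^{\otimes n}\ge(1-\pi)^nP_1^{\otimes n}\ge P_1^{\otimes n}/2$, we get $\liminf_nn^\alpha\cR(\breve\beta,\cP_0)\ge w_j/16$. This holds for every $j$, and $w$ is unbounded.\qed

\subsection{Proof of Theorem \ref{tC}}
Let $m_n=\lceil(n/\log n)^{1/(2p+2a+1+|\vartheta|)}\rceil$. Since $\vartheta\le0$, we have $\Lambda_m=m^{|\vartheta|}S_m$. Thus $b_{m_n}$ and $\Lambda_{m_n}(\log n)/n$ both have order $r_n$. The lower bound follows from Lemma \ref{lT}(i) with $m=m_n$ and $x=(\tau/2)\log n$.

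For the upper bound we use clipped scores as instruments. Let $n$ be large. We again project the final estimator on $\{\nw f\le n\}$, so events of probability $O(n^{-3})$ may be discarded. The estimator is set to zero when it is undefined.

Split the sample into two halves. On either half, let $\mom$ denote the median of the averages over $K$ blocks of size $\lfloor n/(2K)\rfloor$, where $K$ is the smallest odd integer above $40\log n$. Suppose each block average is within $t$ of its mean with probability at least $3/4$. By Hoeffding's inequality, the median is then within $t$ of that mean with probability at least $1-e^{-K/8}\ge1-n^{-5}$.

\paragraph{The instruments.} From the first half compute $\check\sigma^2=\mom(Y^2)$ and $\check\lambda_j=\mom([X]_j^2)$ for $j\le n$. By Lemma \ref{lA}(i) and Markov's inequality, we may assume that they are all within a factor $2$ of $\sigma_Y^2$ and $\lambda_j$. Condition on this half, and put $U_j=[X]_j/\check\lambda_j^{1/2}$, so that $\|U_j\|_k\le\sqrt2\eta$.

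For a dimension $m$, let $Z_i=\chi_T(U_i)$, $i\le m$, where $T^{k-2}=8m(\sqrt2\eta)^k$. H\"older's inequality gives
\begin{equation}\label{clip}
|\E(Z_i-U_i)U_j|\le T^{2-k}\E|U_i|^{k-1}|U_j|\le\frac1{8m},\qquad
\E(Z_i-U_i)^2\le\frac1{8m}.
\end{equation}
Since $\mu\ge1/2$, the exponent $q'=2q/(q-2)$ is at least $k$. Hence $\|Z_i\|_{q'}^2\le CT^{2-2k/q'}\le Cm^{|\vartheta|}$. It follows that $\E Z_i^2U_j^2\le Cm^{|\vartheta|}$ and $\E Z_i^2Y^2\le C\check\sigma^2m^{|\vartheta|}$, with $C=C(q,k,\eta)$.

Let $A=(\E Z_iU_j)_{i,j\le m}$ and $v=(\E Z_iY)_{i\le m}$. Let $\check A$ and $\check v$ be their entrywise $\mom$ estimators from the second half. Put $t_m=C_1(m^{|\vartheta|}\log n/n)^{1/2}$, and call $m$ admissible if $m\le\sqrt n$ and $mt_m\le1/8$. For a suitable $C_1(q,k,\eta)$, Chebyshev's inequality and a union bound allow us to assume that
\[
\max_{i,j}|\check A_{ij}-A_{ij}|\le t_m,\qquad|\check v-v|_\infty\le\check\sigma t_m
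\qquad\text{for all admissible }m .
\]

\paragraph{A fixed dimension.} The matrix $(\E U_iU_j)$ is diagonal with diagonal entries at least $1/2$. By \eqref{clip}, both $A$ and $\check A$ are within $1/4$ of it in the $\ell_\infty$ operator norm. So both have inverses of norm at most $4$. Define
\[
\check\theta=\check A^{-1}\check v,\qquad
\check\beta_m=\sum_{j\le m}\check\theta_j\check\lambda_j^{-1/2}\varphi_j,\qquad
\theta=(\check\lambda_j^{1/2}[\beta]_j)_{j\le m},\qquad F=\langle\beta-\beta_m,X\rangle .
\]
Because $\E[\epsilon\mid X]=0$, we have $v=A\theta+\E ZF$. As $\E U_iF=0$, \eqref{clip} gives $|\E ZF|_\infty\le\|F\|_2/\sqrt m$. The identity $A(\check\theta-\theta)=(A-\check A)\check\theta+\check v-v+\E ZF$ now yields
\begin{equation}\label{sup}
|\check\theta-\theta|_\infty\le4t_m(|\check\theta|_1+\check\sigma)+4\|F\|_2/\sqrt m .
\end{equation}
Let $e_m=4t_m(|\check\theta|_1+\check\sigma)(\sum_{j\le m}\omega_j/\check\lambda_j)^{1/2}$, which is computed from the data. From here on, constants may depend on the class $\cQ_\gamma$. We have $\|F\|_2^2=\sum_{j>m}\lambda_j[\beta]_j^2$, and $a+s\ge0$ implies $S_m/m\le Cw_j$ for $j>m$. Therefore \eqref{sup} gives
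\begin{equation}\label{fixed}
\nw{\check\beta_m-\beta}\le e_m+C\nw{\beta-\beta_m}.
\end{equation}
Since $4mt_m\le1/2$, \eqref{sup} also gives $|\check\theta|_1\le2|\theta|_1+\check\sigma+8\sqrt m\|F\|_2$. This is bounded, because $|\theta|_1^2\le2\rho\tr\Gamma$ and $\sup_jj\lambda_j<\infty$. Hence $e_m^2\le C\Lambda_m(\log n)/n$.

\paragraph{Selection.} We follow the rule of \citet{GL}, in the form used by \citet{CJ12}. With all indices admissible, let
\[
\Psi_m=\max_{m'\ge m}\bigl(\nw{\check\beta_{m'}-\check\beta_m}-e_{m'}\bigr)_+,
\]
and let $\check m$ minimize $\Psi_m+e_m$. For every admissible $m$,
\[
\nw{\check\beta_{\check m}-\check\beta_m}\le\Psi_m+e_{\check m}+\Psi_{\check m}+e_m\le2(\Psi_m+e_m).
\]
By \eqref{fixed}, $\Psi_m\le e_m+2C\nw{\beta-\beta_m}$. It follows that $\nw{\check\beta_{\check m}-\beta}^2\le C\{\Lambda_m(\log n)/n+b_m\}$. Finally, $m_n$ is admissible for large $n$ because $2p+2a+1>2$. Taking $m=m_n$ gives the rate $r_n$.\qed

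\begin{thebibliography}{99}\small
\bibitem[Barron et~al.(1999)]{BBM} A.~Barron, L.~Birg\'e and P.~Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields}, 113:301--413, 1999.
\bibitem[Brown and Low(1996)]{BL} L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535, 1996.
\bibitem[Brunel et~al.(2016)]{BMR} E.~Brunel, A.~Mas and A.~Roche. Non-asymptotic adaptive prediction in functional linear models. \emph{J. Multivariate Anal.}, 143:208--232, 2016. arXiv:1301.3017.
\bibitem[Bubeck et~al.(2013)]{BCL} S.~Bubeck, N.~Cesa-Bianchi and G.~Lugosi. Bandits with heavy tail. \emph{IEEE Trans. Inform. Theory}, 59:7711--7717, 2013.
\bibitem[Cai et~al.(2018)]{CZZ} T.~T. Cai, L.~Zhang and H.~H. Zhou. Adaptive functional linear regression via functional principal component analysis and block thresholding. \emph{Statist. Sinica}, 28:2455--2468, 2018.
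\bibitem[Catoni(2012)]{Ca} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48:1148--1185, 2012.
\bibitem[Comte and Johannes(2010)]{CJ10} F.~Comte and J.~Johannes. Adaptive estimation in circular functional linear models. \emph{Math. Methods Statist.}, 19:42--63, 2010. arXiv:0908.3392.
\bibitem[Comte and Johannes(2012)]{CJ12} F.~Comte and J.~Johannes. Adaptive functional linear regression. \emph{Ann. Statist.}, 40:2765--2797, 2012.
\bibitem[Devroye et~al.(2016)]{DLLO} L.~Devroye, M.~Lerasle, G.~Lugosi and R.~I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.}, 44:2695--2725, 2016.
\bibitem[Goldenshluger and Lepski(2011)]{GL} A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632, 2011.
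\bibitem[Han and Wellner(2019)]{HW} Q.~Han and J.~A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319, 2019.
\bibitem[Hsu et~al.(2012)]{HKZ} D.~Hsu, S.~M. Kakade and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17(52), 2012.
\bibitem[Johannes(2009)]{J09} J.~Johannes. Nonparametric estimation in functional linear models with second order stationary regressors. arXiv:0901.4266, 2009.
\bibitem[Lugosi and Mendelson(2019)]{LM} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47:783--794, 2019.
\bibitem[Panchenko(2003)]{Pa} D.~Panchenko. Symmetrization approach to concentration inequalities for empirical processes. \emph{Ann. Probab.}, 31:2068--2081, 2003.
\bibitem[Tsybakov(2000)]{T00} A.~B. Tsybakov. On the best rate of adaptive estimation in some inverse problems. \emph{C. R. Acad. Sci. Paris S\'er. I}, 330:835--840, 2000.
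\bibitem[Zygmund(1959)]{Z} A.~Zygmund. \emph{Trigonometric Series}, Vol.~II, 2nd ed. Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
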